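\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}_R}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\title{Dimension-free eventual convexity of Gaussian\\ conic chance constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chance constraints often have nonconvex feasible sets, which may become convex when the
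required probability is high enough. For nonlinear systems with correlated Gaussian data,
the known thresholds for this eventual convexity approach one exponentially fast in the
dimension of the random vector. We consider the probability function
$$\varphi(x)=\P(\Phi(x,\xi)\in-\K),$$
where $\K$ is a closed convex cone of a Banach space and $\xi$ is Gaussian. We show that
Pr\'ekopa's log-concavity theorem remains valid for a class of nonconvex systems above an
explicit level. This level depends only on a scale invariant bound for the negative
curvature of the individual constraints. In particular, a constraint
$\P(\xi_t\le g_t(x),\ t\in T)\ge p$ with centered Gaussian $\xi_t$ is convex for
$p\ge0.881$ if the $g_t$ are log-concave, and for $p\ge0.968$ if the $1/g_t$ are positive
and convex, whatever the correlations and the possibly infinite index set. The logarithm of
the admissible risk is asymptotically optimal up to a factor two. The proof rests on a
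dimension-free trace inequality obtained by optimal transport. We give applications to
joint, semidefinite and probust constraints, to Gaussian copulas, and to
Brunn--Minkowski inequalities for nonsymmetric sets.
\end{abstract}

\section{Introduction}

A chance constraint requires a random system of inequalities to hold with probability at
least $p$. Gradient formulae and smooth approximations, such as the inner Moreau envelope
of van Ackooij, P\'erez-Aros, Soto and Vilches \cite{APSV}, make these constraints
accessible to nonlinear programming. To know that a local solution is a global one,
however, one needs the feasible set to be convex. Pr\'ekopa's theorem \cite{Prekopa} gives
this at every level $p$, provided that the distribution is log-concave and the system is
jointly convex in the decision and the random vector. Joint convexity already fails when a
decision variable multiplies a random one.

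Henrion and Strugarek \cite{HS08} discovered that convexity may be recovered for large $p$,
a property now called eventual convexity. For instance, if $\xi_1,\dots,\xi_m$ are
\emph{independent} standard normal variables and the $g_i$ are $(-\alpha)$-concave, then
\begin{equation}\label{separable}
 \{x:\P(\xi_i\le g_i(x),\ i=1,\dots,m)\ge p\}
\end{equation}
is convex for $p>N(\sqrt{1+\alpha})$, where $N$ is the standard normal distribution
function. Further marginal laws are treated in the recent work \cite{ZL}. Dependence has
been handled through copulas with special concavity properties \cite{HS11,vA15,vAdO},
which do not cover general Gaussian correlations. For those, the available results are due
to van Ackooij and Malick \cite{vAM}, with extensions in \cite{LAMR}. They use the
spherical-radial decomposition and assume that the radial function of the set of safe
realizations is $(-\alpha)$-concave in the decision. The argument needs this set to
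contain the ball of radius $\sqrt{m+\alpha}$, which in general is guaranteed only for
$p\ge N(\sqrt{m+\alpha})$. With $24$ random variables, the admissible risk is then below
one in a million. For a random field, no level $p<1$ is obtained. Eventual convexity for
conic systems, by way of the radial function, is proposed as a subject of future research
in \cite[Section~5]{APSV}.

The purpose of this paper is to obtain thresholds which are independent of the dimension.
We work with the probability function
\begin{equation}\label{phi}
 \varphi(x):=\P(\Phi(x,\xi)\in-\K),\qquad M(p):=\{x\in X:\varphi(x)\ge p\},
\end{equation}
where $X$ is a convex subset of a Hilbert space $\mathcal H$, $\K$ is a closed convex cone
of a Banach space $\Y$, $\Phi:X\times\R^m\to\Y$, and $\xi$ is a standard Gaussian vector in
$\R^m$. Any mean and covariance can be absorbed into $\Phi$. We measure the failure of
joint convexity of each scalar constraint by a number $\kappa\ge1$
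(Definition~\ref{admissible}). Our main result, Theorem~\ref{main}, states that $M(p)$ is
convex, and $\varphi$ is log-concave on it, as soon as
\begin{equation}\label{pkappa}
 p>p_\kappa:=\frac{e^{\kappa+1}-1}{e^{\kappa+1}-e^{-2/\kappa}} .
\end{equation}
For \eqref{separable} one can take $\kappa=1+\alpha$. This extends the Gaussian case of
the Henrion--Strugarek theorem to arbitrary correlations and to infinitely many
inequalities, at levels which are used in practice (Theorem~\ref{sep} and
Table~\ref{table}). We also show that the threshold $N(\sqrt{m+1})$ cannot be lowered if
one only assumes that the radial function is $(-1)$-concave. A different hypothesis is
therefore necessary.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccc}
\hline
$\alpha$ & $0$ & $1/2$ & $1$ & $2$\\
\hline
independent components, $N(\sqrt{1+\alpha})$ & 0.841 & 0.890 & 0.921 & 0.958\\
radial argument, $m=24$ & $1-5\cdot10^{-7}$ & $1-4\cdot10^{-7}$ & $1-3\cdot10^{-7}$
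 & $1-2\cdot10^{-7}$\\
Theorem~\ref{sep}, all $m$ and correlations & 0.881 & 0.939 & 0.968 & 0.992\\
lower bound, Proposition~\ref{lower} & 0.683 & 0.779 & 0.843 & 0.917\\
\hline
\end{tabular}
\caption{Convexity thresholds for \eqref{separable}. The values of $p_{1+\alpha}$ in the
third row are rounded up.}\label{table}
\end{table}

The proof combines several known ideas. We bound the second derivative of $\log\varphi$
through Reilly's formula and reduce the question to a trace inequality. This is the
approach of Kolesnikov and Milman \cite{KM22} and of Hosle, Kolesnikov and Livshyts
\cite{HKL} to $L^q$ Brunn--Minkowski inequalities, where the resulting conditions depend on
the dimension. The new point is a trace inequality with a dimension-free constant. We
obtain it from Cordero-Erausquelin's transport proof \cite{CE} of the HWI inequality of
Otto and Villani \cite{OV}, keeping the boundary contribution as Maggi and Villani do
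\cite{MV}. The target of the transport is an inner approximation of the safe set, whose
measure we control with Nazarov's disjoint prisms \cite{Nazarov}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation, recalls the
results we use and introduces the curvature condition. Section~\ref{sec:inner} studies the
inner approximation, and Section~\ref{sec:trace} proves the trace inequality. Eventual
convexity and the quality of the thresholds are the subject of Section~\ref{sec:main}.
Section~\ref{sec:examples} contains examples and applications, and the last section lists
some remaining questions.

\section{Preliminaries}\label{sec:prelim}

After introducing the notation, we state the classical results on which the proofs rely.
We then describe the class of systems studied in the rest of the paper.

\subsection{Notation}

We write $\gamma$ for the standard Gaussian measure on $\R^m$, $Q:=1-N$ for the normal tail
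function, and $\B$ for the closed ball of radius $R$ centered at the origin. For a function
$g(x,z)$ and a direction $(d,v)$, the first and second directional derivatives are denoted
by $Dg[d,v]$ and $D^2g[d,v]$. The quadratic Wasserstein distance is $W_2$, and
$\Ent(\nu|\mu):=\int\log(d\nu/d\mu)\,d\nu$ is the relative entropy.

For $\alpha\ge0$, $a,b>0$ and $s\in[0,1]$, let
$$m_{-\alpha}(a,b;s):=\big((1-s)a^{-\alpha}+sb^{-\alpha}\big)^{-1/\alpha},$$
which is understood as $a^{1-s}b^s$ when $\alpha=0$. As a function of $s$, this mean is
smooth and solves
\begin{equation}\label{ode}
 yy''=(1+\alpha)(y')^2 .
\end{equation}
A function $g:X\to[0,\infty)$ is \emph{$(-\alpha)$-concave} if
$g((1-s)x_0+sx_1)\ge m_{-\alpha}(g(x_0),g(x_1);s)$ whenever $g(x_0),g(x_1)>0$. For a
positive $C^2$ function this means that $gg''\le(1+\alpha)(g')^2$ along every segment.

\subsection{Optimal transport and Reilly's formula}

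The following statement collects theorems of Brenier and McCann, see
\cite[Chapters 2 and 4]{Villani}.

\begin{proposition}\label{brenier}
Let $\nu_0,\nu_1$ be probability measures on $\B$ with Lebesgue densities $\rho_0>0$ and
$\rho_1$. There is a convex function on the interior of $\B$ whose gradient $T$ maps
$\nu_0$ to $\nu_1$ and satisfies $W_2^2(\nu_0,\nu_1)=\int\|z-T(z)\|^2d\nu_0$. Its
Alexandrov Hessian $DT$ satisfies $\rho_0=\rho_1(T)\det DT$ almost everywhere, and
$\tr DT$ is bounded above by the distributional divergence of $T$.
\end{proposition}

Given a convex function $U\in C^2(\B)$, we denote by $\mu_U$ the probability measure on
$\B$ proportional to $e^{-U}\gamma$. We set
$Lu:=\Delta u-\ip{z+\nabla U}{\nabla u}$.

\begin{proposition}\label{classical}
Let $U\in C^2(\B)$ be convex and let $\mu=\mu_U$.
\begin{enumerate}[label=\alph*)]
\item Talagrand's inequality: $W_2^2(\nu,\mu)\le2\Ent(\nu|\mu)$ for every probability
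measure $\nu\ll\mu$.
\item For every $\psi\in C^1(\B)$ with $\int\psi\,d\mu=0$ there is $u\in C^2(\B)$ with
$Lu=\psi$ and with vanishing normal derivative on the boundary. It satisfies
$$\int(Lu)^2d\mu\ge\int\Big(\|\nabla^2u\|_{\rm HS}^2+\|\nabla u\|^2
 +\ip{\nabla^2U\,\nabla u}{\nabla u}\Big)d\mu .$$
\end{enumerate}
\end{proposition}

For a) we refer to \cite{OV,CE}. Item b) combines the solvability of the Neumann problem
with the weighted Reilly formula, whose boundary term is nonnegative because $\B$ is
convex, see \cite{KM17}.

\subsection{Scalarization and the curvature condition}

Let $\C\subset\Y^*$ be any set such that
$-\K=\{y:\ip{v^*}{y}\le0\text{ for all }v^*\in\C\}$. It need not be convex or compact. The
inclusion in \eqref{phi} is equivalent to the system $\ip{v^*}{\Phi(x,\xi)}\le0$,
$v^*\in\C$. Our hypothesis concerns each of these inequalities separately.

\begin{definition}[$\kappa$-admissible constraint]\label{admissible}
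Let $\kappa\ge1$. A real function $g$, of class $C^2$ near $X\times\R^m$, is
\emph{$\kappa$-admissible on $X$} if the following hold.
\begin{enumerate}[label=\alph*)]
\item For every $x\in X$, the function $g(x,\cdot)$ is convex and $g(x,0)<0$.
\item At every $(x,z)\in X\times\R^m$ with $g(x,z)=0$, and for every direction $(d,v)$
with $Dg[d,v]=0$,
\begin{equation}\label{curv}
 \ip{z}{\nabla_zg}\,D^2g[d,v]\ \ge\ -\kappa\,\|\nabla_zg\|^2\,\|v\|^2 .
\end{equation}
\end{enumerate}
\end{definition}

Item a) is the usual Slater condition at the mean. By convexity, it gives
\begin{equation}\label{slater}
 \ip{z}{\nabla_zg(x,z)}-g(x,z)\ge-g(x,0)>0 .
\end{equation}
If the set $\{g\le0\}$ is convex, the left-hand side of \eqref{curv} is nonnegative. Thus
$\kappa$ bounds the departure from Pr\'ekopa's hypothesis. The condition is scale
invariant: if $g$ is $\kappa$-admissible, so is $(x,z)\mapsto g(x,\tau z)$ for every
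$\tau>0$. This follows by applying \eqref{curv} at $(x,\tau z)$ in the direction
$(d,\tau v)$.

\section{Inner approximation of convex sets of large measure}\label{sec:inner}

In this section we move each supporting hyperplane of a convex set towards the origin, by
an amount inversely proportional to its distance from the origin. The measure of the
complement then grows by a factor which does not depend on the dimension.

Let $K\subset\R^m$ be closed and convex, with the origin in its interior. For $k>0$ set
$$K^{[k]}:=\bigcap\big\{z:\ip nz\le b-k/b\big\},$$
where the intersection runs over all unit vectors $n$ and all $b>0$ such that
$K\subset\{z:\ip nz\le b\}$. This is a closed convex subset of $K$.

\begin{proposition}\label{erosion}
If $k\ge2$, then $1-\gamma(K^{[k]})\le e^k\,(1-\gamma(K))$.
\end{proposition}

\begin{proof}
We begin with a half-space. The function $b\mapsto e^kQ(b)-Q(b-k/b)$ tends to zero as
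$b\to\infty$, and its derivative is
$$e^kN'(b)\Big[\big(1+k/b^2\big)e^{-k^2/(2b^2)}-1\Big].$$
This is nonpositive because $k^2/2\ge k$. Hence
\begin{equation}\label{halfspace}
 Q(b-k/b)\le e^kQ(b)\quad\text{for all }b>0 .
\end{equation}

In general, we may assume that $e^k(1-\gamma(K))<1$. By Lindel\"of's theorem, countably
many pairs $(n,b)$ suffice to define $K^{[k]}$. It is therefore enough to prove the bound
for the intersection corresponding to finitely many pairs $(n_i,b_i)$. As $b-k/b$ increases
with $b$, we may suppose that the $n_i$ are distinct. For $1\le t\le e^k$ we have
$tQ(b_i)<1$, and we define the polyhedra
$$P_t:=\{z:Q(\ip{n_i}z)\ge tQ(b_i)\text{ for all }i\},\qquad
 \varepsilon(t):=1-\gamma(P_t).$$
Then $K\subset P_1$. By \eqref{halfspace}, every $z\in P_{e^k}$ satisfies
$\ip{n_i}z\le b_i-k/b_i$ for all $i$. So it remains to show that
$\varepsilon(e^k)\le e^k\varepsilon(1)$.

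Let $F_i(t)$ be the possibly empty face of $P_t$ on which the $i$-th inequality is an
equality. Let $\pi_i(t)$ be the standard Gaussian measure, in $n_i^\perp$, of its
orthogonal projection. The prism $F_i(t)+(0,\infty)n_i$ lies outside $P_t$ and has measure
$tQ(b_i)\pi_i(t)$. These prisms are pairwise disjoint. Indeed, if $y\in F_i(t)$ and $r>0$,
then $y$ is the nearest point of $P_t$ to $y+rn_i$, so that $y+rn_i$ determines $n_i$.
Consequently,
$$\sum_iQ(b_i)\pi_i(t)\le\varepsilon(t)/t .$$
Now let $1<\theta\le e^k$. A point $z\in P_1\setminus P_\theta$ belongs to some $F_i(t)$,
with $t=\min_jQ(\ip{n_j}z)/Q(b_j)\in[1,\theta)$. The random variable
$Q(\ip{n_i}\xi)/Q(b_i)$ is uniformly distributed, with density $Q(b_i)$, and is independent
of the projection of $\xi$ on $n_i^\perp$. Conditioning on it gives
$$\varepsilon(\theta)-\varepsilon(1)\le\int_1^\theta\sum_iQ(b_i)\pi_i(t)\,dt
 \le\int_1^\theta\frac{\varepsilon(t)}t\,dt .$$
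Gronwall's lemma yields $\varepsilon(\theta)\le\theta\varepsilon(1)$, which completes the
proof.
\end{proof}

\section{A trace inequality and second derivatives}\label{sec:trace}

Here we prove two estimates for the measures $\mu_U$. Later $U$ will be a penalty which is
almost zero on the safe set and very large outside it. The weight $\omega$ below then acts
as a multiple of the surface measure of that set, which explains the name of the first
result.

\begin{proposition}[Trace inequality]\label{trace}
Let $U\in C^2(\B)$ be convex and $\mu=\mu_U$. Let $A\subset\B$ be a compact set with
$\mu(A)\ge e^{-H}$, where $0<H\le2$, and put
$$\omega(z):=\min_{y\in A}\big\{U(y)-U(z)-\ip{\nabla U(z)}{y-z}\big\}\ \ge0 .$$
Then, for every $f\in C^1(\B)$,
$$\int\omega f^2\,d\mu\le\Big(1+\frac H2\Big)\int\big(\|\nabla f\|^2+f^2\big)\,d\mu .$$
\end{proposition}

\begin{proof}
Replacing $f$ by $(f^2+\eta)^{1/2}$ and letting $\eta\downarrow0$, we may assume that
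$f>0$. We normalize $\int f^2d\mu=1$ and write $I:=\int\|\nabla f\|^2d\mu$. Apply
Proposition~\ref{brenier} to $\nu_0:=f^2\mu$ and $\nu_1:=\mu(\,\cdot\,|A)$, and put
$w:=W_2(\nu_0,\nu_1)$. Since $\log\det DT\le\tr DT-m$,
\begin{equation}\label{tangent}
 \int\rho_0\log\rho_0\,dz-\int\rho_1\log\rho_1\,dz
 \le\int\rho_0\,(\tr DT-m)\,dz\le\int\ip{\nabla\rho_0}{z-T}\,dz .
\end{equation}
To justify the second inequality, let $\chi_j(z):=\min\{1,(j(R-\|z\|)-1)_+\}$. This
Lipschitz function has compact support in the open ball, so that
$$\int\chi_j\rho_0\,(\tr DT-m)\,dz\le\int\ip{\nabla(\chi_j\rho_0)}{z-T}\,dz .$$
The gradient of $\chi_j$ vanishes outside the shell $1/j\le R-\|z\|\le2/j$. On that shell,
$\|T\|\le R$ gives $\ip{\nabla\chi_j}{z-T}\le j(R-\|z\|)\le2$. The volume of the shell tends
to zero, and \eqref{tangent} follows as $j\to\infty$.

Let $E(z):=\|z\|^2/2+U(z)$. The left-hand side of \eqref{tangent} equals
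$$\Ent(\nu_0|\mu)-\Ent(\nu_1|\mu)+\int\big(E(T)-E(z)\big)\,d\nu_0,$$
and the right-hand side equals
$$2\int f\ip{\nabla f}{z-T}\,d\mu+\int\ip{\nabla E(z)}{T-z}\,d\nu_0 .$$
As $T$ takes its values in $A$, we have
$E(T)-E(z)-\ip{\nabla E(z)}{T-z}\ge\frac12\|T-z\|^2+\omega(z)$. By the Cauchy--Schwarz
inequality we obtain
\begin{equation}\label{hwi}
 \int\omega f^2d\mu\le\Ent(\nu_1|\mu)-\Ent(\nu_0|\mu)-\tfrac12w^2+2w\sqrt I .
\end{equation}

Put $a:=\sqrt{2H}$ and $c:=1+H/2=1+a^2/4\le2$. We have
$\Ent(\nu_1|\mu)=-\log\mu(A)\le a^2/2$. The triangle inequality for $W_2$ and
Proposition~\ref{classical}~a) give $w\le\sqrt{2\Ent(\nu_0|\mu)}+a$, that is,
$\Ent(\nu_0|\mu)\ge\frac12(w-a)_+^2$. Since $2w\sqrt I\le cI+w^2/c$, it follows from
\eqref{hwi} that
$$\int\omega f^2d\mu\le cI+G(w),\qquad
 G(w):=\frac{a^2}2+\Big(\frac1c-\frac12\Big)w^2-\frac12(w-a)_+^2 .$$
The function $G$ is nondecreasing on $[0,a]$ because $c\le2$. For $w\ge a$,
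$$G(w)=aw-\Big(1-\frac1c\Big)w^2\le\frac{a^2c}{4(c-1)}=c .$$
Hence $G\le c$ on $[0,\infty)$, which proves the claim.
\end{proof}

The second estimate is the standard quantitative form of Pr\'ekopa's theorem, compare
\cite{BBN}. It requires convexity in $z$ only.

\begin{lemma}\label{second}
Let $U\in C^2([0,1]\times\B)$ be convex in its second variable, and let
$Z(s):=\int_{\B}e^{-U(s,z)}d\gamma(z)$. For every $s$ there is a vector field
$V\in C^1(\B;\R^m)$ such that, with $\mu=\mu_{U(s,\cdot)}$,
$$-(\log Z)''(s)\ge\int\Big(\|\nabla V\|_{\rm HS}^2+\|V\|^2+D^2U[1,V]\Big)\,d\mu .$$
\end{lemma}

\begin{proof}
Let $\psi:=\partial_sU-\int\partial_sU\,d\mu$. Differentiation under the integral sign
gives $-(\log Z)''=\int\partial_s^2U\,d\mu-\int\psi^2d\mu$. Take $u$ as in
Proposition~\ref{classical}~b) and put $V:=\nabla u$. Integrating by parts,
$$\int\psi^2d\mu=2\int\psi\,Lu\,d\mu-\int(Lu)^2d\mu
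 =-2\int\ip{\nabla_z\partial_sU}{V}\,d\mu-\int(Lu)^2d\mu .$$
It remains to insert the lower bound for $\int(Lu)^2d\mu$.
\end{proof}

\section{Eventual convexity of conic chance constraints}\label{sec:main}

We now turn to the main results. We first treat finitely many constraints along a segment
on which the probability is already known to be large.

\begin{proposition}\label{local}
Let $g_1,\dots,g_J$ be $\kappa$-admissible on $[0,1]$, and let
$K_s:=\{z:g_i(s,z)\le0\text{ for all }i\}$. If $\inf_s\gamma(K_s)>p_\kappa$, then
$s\mapsto\log\gamma(K_s)$ is concave on $[0,1]$.
\end{proposition}

\begin{proof}
\emph{Step 1: penalization.} Choose $\kappa'>\kappa$ with
$\inf_s\gamma(K_s)>p_{\kappa'}$, and set
$$k:=\kappa'+1,\qquad H:=2/\kappa',\qquad c:=1+H/2 .$$
Then $k\ge2$, $H\le2$ and $k=c\kappa'$. The affine function
$q\mapsto1-e^k(1-q)-e^{-H}q$ is increasing and vanishes at $p_{\kappa'}$. By
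Proposition~\ref{erosion}, we thus have
$\inf_s\big(\gamma(K_s^{[k]})-e^{-H}\gamma(K_s)\big)>0$. Fix any $R$ so large that this
remains true with $A_s:=K_s^{[k]}\cap\B$ in place of $K_s^{[k]}$.

For $\beta>0$ put
$$U_\beta(s,z):=\sum_{i=1}^Je^{\beta g_i(s,z)},\qquad
 Z_\beta(s):=\int_{\B}e^{-U_\beta(s,z)}d\gamma(z),\qquad \mu:=\mu_{U_\beta(s,\cdot)} .$$
By the Slater condition, $\max_ig_i(s,\cdot)$ vanishes only on the boundary of $K_s$, which
is a null set. Hence, if $s_j\to s$ and $\beta_j\to\infty$, both
$e^{-U_{\beta_j}(s_j,\cdot)}$ and $\mathbf 1_{K_{s_j}}$ converge almost everywhere to
$\mathbf 1_{K_s}$. By dominated convergence and compactness of $[0,1]$,
\begin{equation}\label{uniform}
 \sup_s\int_{\B}\big|e^{-U_\beta(s,\cdot)}-\mathbf 1_{K_s}\big|\,d\gamma\to0
 \quad\text{as }\beta\to\infty .
\end{equation}
Since $A_s\subset K_s$, for large $\beta$ and all $s$ we have $\mu(A_s)\ge e^{-H}$, and
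$Z_\beta(s)$ is bounded below by a positive constant.

Let $\omega_i\ge0$ be defined as $\omega$ in Proposition~\ref{trace}, with
$e^{\beta g_i(s,\cdot)}$ in place of $U$ and with $A=A_s$. The sum of the $\omega_i$ is at
most the weight associated with $U_\beta(s,\cdot)$. Therefore
\begin{equation}\label{traceused}
 \frac1c\int\sum_i\omega_if^2\,d\mu\le\int\big(\|\nabla f\|^2+f^2\big)d\mu
 \quad\text{for all }f\in C^1(\B).
\end{equation}

\emph{Step 2: a pointwise bound.} Fix $\kappa''\in(\kappa,\kappa')$ and $\theta<1$ with
$\theta\kappa''>\kappa$, and let $\delta>0$. We claim that there are $\eta,C>0$ such that,
for all large $\beta$, all $i$, all $(s,z)\in[0,1]\times\B$ and all $v\in\R^m$,
\begin{equation}\label{pointwise}
 D^2(e^{\beta g_i})[1,v]\ge-\frac{\omega_i}c\big(\theta\|v\|^2+\delta\big)
 -C\beta e^{-\beta\eta}\big(1+\|v\|^2\big)
 -C\beta e^{\beta g_i}\mathbf 1_{\{g_i>\eta\}} .
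\end{equation}
We drop the index $i$. The left-hand side equals
$\beta e^{\beta g}\big(D^2g[1,v]+\beta\,Dg[1,v]^2\big)$.

Take $\eta<\min_s|g(s,0)|$, and consider a point with $g(s,z)\ge-\eta$. By \eqref{slater},
$\ip z{\nabla_zg}>0$ there. By convexity, $K_s$ is contained in the half-space
$\{y:\ip ny\le b\}$, where $n=\nabla_zg/\|\nabla_zg\|$ and
$b=(\ip z{\nabla_zg}-g)/\|\nabla_zg\|>0$. Every $y\in A_s$ thus satisfies
$\ip ny\le b-k/b$. Discarding the positive term $e^{\beta g(s,y)}$ in the definition of the
weight, we get
\begin{equation}\label{weight}
 \omega(z)\ge\beta e^{\beta g}\Big(\min_{y\in A_s}\ip{\nabla_zg}{z-y}-\frac1\beta\Big)
 \ge\beta e^{\beta g}\Big(g+\frac{k\,\|\nabla_zg\|^2}{\ip z{\nabla_zg}-g}-\frac1\beta\Big).
\end{equation}
We distinguish three regions of $[0,1]\times\B$.

On the compact set $\{|g|\le\eta\}$, the function
$\ell:=\|\nabla_zg\|^2/\ip z{\nabla_zg}$ is continuous and positive. Because
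$k>c\kappa''$, inequality \eqref{weight} gives
\begin{equation}\label{near}
 \omega/c\ge\beta e^{\beta g}\kappa''\ell
\end{equation}
on this set, once $\eta$ is small and $\beta$ is large. Next, by \eqref{curv}, the
expression
$$D^2g[d,v]+\kappa''\ell\,\big(\theta\|v\|^2+\delta d^2\big)$$
is positive when $g=0$, $Dg[d,v]=0$ and $(d,v)$ is a unit vector. By compactness, after
decreasing $\eta$, it is positive when $|g|\le\eta$, $|Dg[d,v]|\le\eta$ and $(d,v)$ is a
unit vector. For the remaining unit vectors it is bounded below. Adding
$\beta\,Dg[d,v]^2$ therefore makes it nonnegative on $\{|g|\le\eta\}$ for all $(d,v)$, when
$\beta$ is large. Together with \eqref{near}, this proves \eqref{pointwise} in the first
region. We now fix one such $\eta$ for all $i$.

On $\{g<-\eta\}$ we have $e^{\beta g}\le e^{-\beta\eta}$, and \eqref{pointwise} follows from
the boundedness of the Hessian of $g$.

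On $\{g>\eta\}$, inequality \eqref{weight} gives $\omega\ge\beta e^{\beta g}\eta/2$ for
$\beta\ge2/\eta$. Since $g$ is convex in $z$, there are constants $C_0$ and $C$,
independent of $\beta$, such that
$$D^2g[1,v]\ge-C_0(1+\|v\|)\ge-\frac{\theta\eta}{2c}\|v\|^2-C .$$
This proves \eqref{pointwise} in the last region.

\emph{Step 3: integration.} Let $V$ be the field given by Lemma~\ref{second} for $U_\beta$
at $s$, and put $\mathcal E:=\int(\|\nabla V\|_{\rm HS}^2+\|V\|^2)\,d\mu$. We sum
\eqref{pointwise} over $i$ with $v=V(z)$. We then apply \eqref{traceused} to each component
of $V$ and to $f=1$. The result is
$$-(\log Z_\beta)''(s)\ge(1-\theta)\mathcal E-\delta
 -JC\beta e^{-\beta\eta}(1+\mathcal E)
 -C\beta\sum_i\int_{\{g_i>\eta\}}e^{\beta g_i}\,d\mu .$$
For large $\beta$ the total coefficient of $\mathcal E$ is positive. Each of the last
integrals is at most $Z_\beta(s)^{-1}\sup\{te^{-t}:t\ge e^{\beta\eta}\}$, which is
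$o(1/\beta)$ uniformly in $s$. Thus $(\log Z_\beta)''\le2\delta$ on $[0,1]$ for all large
$\beta$. By \eqref{uniform}, the function $s\mapsto\log\gamma(K_s\cap\B)-\delta s^2$ is
concave. We conclude by letting $\delta\downarrow0$ and then $R\to\infty$.
\end{proof}

The scale invariance of \eqref{curv} allows us to remove the assumption on the
intermediate points of the segment.

\begin{theorem}[Dimension-free eventual convexity]\label{main}
Let $\kappa\ge1$, and suppose that $\ip{v^*}{\Phi}$ is $\kappa$-admissible on $X$ for every
$v^*\in\C$. If $x_0,x_1\in X$ satisfy $\varphi(x_0),\varphi(x_1)>p_\kappa$, then
\begin{equation}\label{logconc}
 \varphi\big((1-s)x_0+sx_1\big)\ge\varphi(x_0)^{1-s}\varphi(x_1)^s
 \quad\text{for all }s\in[0,1].
\end{equation}
In particular, $M(p)$ is convex for every $p>p_\kappa$.
\end{theorem}

\begin{proof}
Suppose first that $\C$ is finite. Restricting the scalarizations to the segment from $x_0$
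to $x_1$ gives functions $g_1,\dots,g_J$ which are $\kappa$-admissible on $[0,1]$. For
$\tau\in[0,1]$ let
$$\varphi_\tau(s):=\P\big(g_i(s,\tau\xi)\le0\text{ for all }i\big),\qquad
 \underline\varphi(\tau):=\min_{s\in[0,1]}\varphi_\tau(s).$$
The events $\{g_i(s,\tau\xi)=0\}$ are null, so $\varphi_\tau(s)$ is jointly continuous in
$(\tau,s)$. Hence $\underline\varphi$ is continuous, and $\underline\varphi(0)=1$. The safe
sets are convex and contain the origin, so $\varphi_\tau(s)$ is nonincreasing in $\tau$. In
particular,
$$\min\{\varphi_\tau(0),\varphi_\tau(1)\}\ge q:=\min\{\varphi(x_0),\varphi(x_1)\}>p_\kappa .$$
If $\tau>0$ and $\underline\varphi(\tau)>p_\kappa$, then Proposition~\ref{local} applies to
the functions $g_i(s,\tau z)$. It shows that $\varphi_\tau$ is log-concave, and therefore
$\underline\varphi(\tau)\ge q$. Thus the continuous function $\underline\varphi$ takes no
value in $(p_\kappa,q)$. It follows that $\underline\varphi(1)\ge q$, and
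Proposition~\ref{local} gives \eqref{logconc}.

In general, let $\varphi^I\ge\varphi$ be the probability function of the subsystem indexed
by a finite set $I\subset\C$. By the first part,
$\varphi^I((1-s)x_0+sx_1)\ge\varphi(x_0)^{1-s}\varphi(x_1)^s$. By Lindel\"of's theorem,
$\varphi=\inf_I\varphi^I$ at every point, which ends the proof.
\end{proof}

For separable systems no smoothness is required, and the randomness may be infinite
dimensional. Given a jointly Gaussian family $(\xi_t)_{t\in T}$ with an arbitrary index
set, we define
\begin{equation}\label{phisep}
 \varphi(x):=\inf_{I\subset T\text{ finite}}\P\big(\xi_t\le g_t(x)\text{ for all }t\in I\big).
\end{equation}
This is the probability that all the inequalities hold if $T$ is countable. The same is
true if $T$ is a separable metric space and both $\xi_t$ and $g_t(x)$ are continuous in $t$.

\begin{theorem}[Separable systems]\label{sep}
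Let $(\xi_t)_{t\in T}$ be jointly Gaussian, with nonnegative means and an arbitrary,
possibly singular, covariance. Let $\alpha\ge0$, and let every $g_t:X\to[0,\infty)$ be
$(-\alpha)$-concave. Then the function \eqref{phisep} satisfies \eqref{logconc} whenever
$\varphi(x_0),\varphi(x_1)>p_{1+\alpha}$. In particular, $M(p)$ is convex for every
$p>p_{1+\alpha}$.
\end{theorem}

\begin{proof}
As before, it is enough to consider a finite set $T$. We may then write
$\xi_t=c_t+\ip{a_t}\xi$, with $c_t\ge0$ and $\xi$ standard Gaussian in some $\R^m$. If
$a_t=0$, the inequality $c_t\le g_t(x)$ holds at $x_0$ and $x_1$. It then holds on the whole
segment and can be removed. If $a_t\ne0$, then $g_t(x_0),g_t(x_1)>c_t$, because
$p_{1+\alpha}>1/2$. Put
$$y_t(s):=m_{-\alpha}\big(g_t(x_0),g_t(x_1);s\big)>c_t,\qquad
 \tilde g_t(s,z):=c_t+\ip{a_t}z-y_t(s).$$
If $\tilde g_t(s,z)=0$ and $D\tilde g_t[d,v]=0$, then $\ip z{a_t}=y_t-c_t$ and
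$y_t'd=\ip{a_t}v$. By \eqref{ode},
$$\ip z{a_t}\,D^2\tilde g_t[d,v]=-(1+\alpha)\,\frac{y_t-c_t}{y_t}\,\ip{a_t}v^2
 \ge-(1+\alpha)\|a_t\|^2\|v\|^2 .$$
So each $\tilde g_t$ is $(1+\alpha)$-admissible on $[0,1]$. We conclude by
Theorem~\ref{main}, since $y_t(s)\le g_t((1-s)x_0+sx_1)$, with equality at $s=0$ and $s=1$.
\end{proof}

\begin{corollary}\label{opt}
Assume the hypotheses of Theorem~\ref{main}, or those of Theorem~\ref{sep} with
$\kappa=1+\alpha$. Let $p>p_\kappa$ and let $\psi:X\to\R$ be convex. Then every local
solution of
\begin{equation}\tag{$P$}
 \min\{\psi(x):x\in M(p)\}
\end{equation}
is a global solution. If $\psi$ is strictly convex, there is at most one solution.
\end{corollary}

\begin{proof}
Both the objective and the feasible set are convex.
\end{proof}

\begin{remark}[Inner Moreau envelope]
It is shown in \cite[Section~5]{APSV} that, under the assumptions made there, limits of
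solutions of the Moreau regularized problems solve $(P)$. Uniqueness of the limit is
obtained there for jointly convex data. Corollary~\ref{opt} provides this uniqueness for
the nonconvex systems considered here. We do not claim that the regularized feasible sets
are convex.
\end{remark}

We end this section with two limitations. The first shows that the admissible risk must
decay exponentially in $\kappa$.

\begin{proposition}\label{lower}
Let $\alpha\ge0$ and $0<p<2N(\sqrt{1+\alpha})-1$. There is a system of two inequalities
satisfying the hypotheses of Theorem~\ref{sep} for which $M(p)$ is not convex.
\end{proposition}

\begin{proof}
Define $b>0$ by $2N(b)-1=p$, so that $b^2<1+\alpha$. For $x$ in a small interval around
$0$, let $y(x):=b(1-\alpha x)^{-1/\alpha}$, or $y(x):=be^x$ if $\alpha=0$. Take $\xi_1$
standard normal, $\xi_2=-\xi_1$, $g_1(x)=y(x)$ and $g_2(x)=y(-x)$. Then
$\varphi(x)=N(y(x))+N(y(-x))-1$ is even, $\varphi(0)=p$, and
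$\varphi''(0)=2bN'(b)(1+\alpha-b^2)>0$. So $\varphi(\pm\bar x)>p$ for some small
$\bar x>0$. After multiplying $g_1$ and $g_2$ by a constant slightly smaller than one, we
have $\pm\bar x\in M(p)$ and $0\notin M(p)$.
\end{proof}

As $\kappa=1+\alpha\to\infty$, we have $-\log(1-p_\kappa)\sim\kappa$ and
$-\log(2Q(\sqrt\kappa))\sim\kappa/2$. The exponent in our threshold is thus optimal up to a
factor two.

The second limitation concerns the radial function
$\rho(x,v):=\sup\{r\ge0:g(x,rv)\le0\}$, where $\|v\|=1$. Its generalized concavity alone
cannot give a dimension-free threshold.

\begin{proposition}\label{radial}
Let $m\ge2$ and $1/2<p<N(\sqrt{m+1})$. There are an interval $X$ and a function
$g:X\times\R^m\to\R$, affine in $x$ and convex in $z$, with $g(x,0)<0$, such that every
$\rho(\cdot,v)$ is $(-1)$-concave and $\{x\in X:\P(g(x,\xi)\le0)\ge p\}$ is not convex.
\end{proposition}

\begin{proof}
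Choose $b<\sqrt{m+1}$ with $N(b)>p$. Consider the balls contained in $\{z_1\le b\}$ which
pass through $(b,0,\dots,0)$. Their measure increases continuously from $0$ to $N(b)$ with
the radius, so one of them has measure $p$. As $p>1/2$, it contains the origin in its
interior. Let $j$ be its gauge, and let $w$ be positively homogeneous of degree one and
smooth away from the origin. The Hessian of $j$ at $z\neq0$ is positive definite on
$z^\perp$. Hence, for small $|x|$, the function $j+xw$ is convex, and it is positive away
from the origin.

Let $\sigma$ be the uniform law on the unit sphere and $\Theta(y):=\P(\|\xi\|\le1/y)$. Then
$$\varphi(x):=\P\big(j(\xi)+xw(\xi)\le1\big)=\int\Theta\big(j(v)+xw(v)\big)\,d\sigma(v).$$
The derivative $\Theta'(y)$ is a negative multiple of $y^{-m-1}e^{-1/(2y^2)}$, so
$\Theta''(y)$ has the sign of $m+1-y^{-2}$. The set of unit vectors with
$1/j(v)<\sqrt{m+1}$ is open and nonempty. Choose $w\neq0$ supported in these directions,
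with $\int\Theta'(j)w\,d\sigma=0$. Then $\varphi(0)=p$, $\varphi'(0)=0$ and
$\varphi''(0)>0$. As in the previous proof, the function $g:=j+xw-1+\eta$ has a nonconvex
feasible set for small $\eta>0$. Finally, $1/\rho=(j+xw)/(1-\eta)$ is affine in $x$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

In this section we verify the hypotheses for several classes of constraints. In each case
the threshold depends neither on the number of inequalities nor on the number of random
variables.

\subsection{Joint chance constraints}

Theorem~\ref{main} applies to systems which are not separable, and to systems whose
correlations vary with the decision.

\begin{example}[Quadratic constraints with Gaussian linear terms]
For $x\in\R^n$ consider
$$g_i(x,z):=\tfrac12\ip x{S_ix}+\ip{A_ix+a_i}z-c_i,\qquad i=1,\dots,J,$$
where $S_i\succ0$, $c_i>0$ and $\sigma_i:=\min_x\|A_ix+a_i\|>0$. Every point which is
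feasible at a level $p>1/2$ lies in the convex set $X:=\{x:g_i(x,0)<0\text{ for all }i\}$.
For $x\in X$ and $g_i(x,z)=0$ we have $0<\ip z{\nabla_zg_i}\le c_i$. Moreover, in terms of
the operator norm,
$$D^2g_i[d,v]=\ip d{S_id}+2\ip{A_id}v\ge-\|A_iS_i^{-1/2}\|^2\|v\|^2 .$$
The joint constraint is therefore convex for $p>p_\kappa$, where
$\kappa=\max\{1,\max_ic_i\|A_iS_i^{-1/2}\|^2/\sigma_i^2\}$.
\end{example}

\begin{example}[Differences of convex functions]
Let $g_i(x,z):=f_i(z)-h_i(x)$, with $C^2$ data. Assume that $f_i$ is convex, $f_i(0)=0$ and
$\ip z{\nabla f_i(z)}\le qf_i(z)$ for some $q\ge1$. Assume also that $h_i$ is positive and
$(-\alpha)$-concave, which allows convex functions such as $e^{\ip ax}$. At a zero of $g_i$
and for a tangent direction, we have $\ip z{\nabla f_i}\le qh_i$ and
$D^2g_i[d,v]\ge-(1+\alpha)\ip{\nabla f_i}v^2/h_i$. Thus Theorem~\ref{main} applies with
$\kappa=q(1+\alpha)$.
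\end{example}

\subsection{Gaussian copulas}

Let $(\eta_1,\dots,\eta_J)$ have a Gaussian copula and continuous marginal distribution
functions $F_i<1$. Then $\P(\eta_i\le g_i(x)\text{ for all }i)=\P(\xi_i\le b_i(x)\text{ for
all }i)$, where the $\xi_i$ are jointly Gaussian and standard normal, and
$b_i:=N^{-1}\circ F_i\circ g_i$ is the reliability index of the $i$-th constraint.
Replacing $b_i$ by its positive part does not change the level sets above $1/2$. By
Theorem~\ref{sep}, the joint constraint is convex for $p>p_\kappa$ if every $(b_i)_+$ is
$(1-\kappa)$-concave. This condition involves the marginals only.

\begin{example}[Weibull marginals]
Let $F_i(u)=1-\exp(-(u/\lambda_i)^k)$ for $u\ge0$, and let the $g_i$ be positive and
$(-\alpha)$-concave. With $\Lambda:=-\log Q$, the function
$\Lambda(b_i)=(g_i/\lambda_i)^k$ is $(-\alpha/k)$-concave. The function $\Lambda$ is convex
and increasing. Moreover, $b/\Lambda'(b)=\int_0^\infty e^{-u-u^2/(2b^2)}du$ increases with
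$b>0$, so that $\Lambda(b)\ge\int_0^b\Lambda'\ge b\Lambda'(b)/2$. If $b(s)>0$ and
$\Lambda(b(s))$ is a mean of order $-\alpha/k$, then \eqref{ode} gives
$$bb''=b\Big[\Big(1+\frac\alpha k\Big)\frac{\Lambda'(b)}{\Lambda(b)}
 -\frac{\Lambda''(b)}{\Lambda'(b)}\Big](b')^2\le2\Big(1+\frac\alpha k\Big)(b')^2 .$$
Hence the criterion holds with $\kappa=2+2\alpha/k$, for every correlation matrix.
\end{example}

\subsection{Semidefinite chance constraints}

Consider $\varphi(x)=\P\big(\sum_j\xi_jA_j\preceq G(x)\big)$, with symmetric matrices $A_j$
and $G(x)\succeq0$. Testing against vectors $v$ puts this function in the form
\eqref{phisep}. Theorem~\ref{sep} applies if every function $x\mapsto\ip v{G(x)v}$ is
$(-\alpha)$-concave, and any number of such matrix inequalities may be imposed jointly. For
example, let $G(x)=g(x)B(x)$, where $g$ is positive and log-concave and $B\succeq0$ is
concave for the semidefinite order. Then the feasible set is convex for all $p\ge0.881$.

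\subsection{Probabilistic/robust (probust) chance constraints}

Let $(\xi_t)_{t\in T}$ be a centered Gaussian field with continuous paths on a compact
metric space. Suppose that the decision modulates its amplitude:
$$\varphi(x)=\P\big(\sigma_t(x)\,\xi_t\le1\text{ for all }t\in T\big),$$
where $\sigma_t(x)>0$ is continuous in $t$ and convex in $x$. The functions $1/\sigma_t$ are
$(-1)$-concave, so $M(p)$ is convex for all $p\ge0.968$. The field does not have to be
truncated to finitely many modes.

Finally, take for $T$ the unit sphere of $\R^m$ and $\xi_n=\ip n\xi$. Let $K,L$ be convex
bodies containing the origin in their interiors, with support functions $h_K,h_L$. Their
$L^q$ combination \cite{BLYZ} is
$$(1-s)K+_qsL:=\big\{z:\ip nz\le m_q(h_K(n),h_L(n);s)\text{ for all }n\in T\big\}.$$
Applying Theorem~\ref{sep} to the $q$-concave functions $s\mapsto m_q(h_K(n),h_L(n);s)$, we
obtain the following.

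\begin{corollary}
Let $q\le0$, and let $K,L\subset\R^m$ be convex bodies with
$\gamma(K),\gamma(L)>p_{1-q}$. Then
$$\gamma\big((1-s)K+_qsL\big)\ge\gamma(K)^{1-s}\gamma(L)^s\quad\text{for all }s\in[0,1].$$
\end{corollary}

For $q=0$ this is the Gaussian log-Brunn--Minkowski inequality for all convex bodies of
measure at least $0.881$, in every dimension and without any symmetry. In \cite{HKL} this
inequality is obtained for symmetric bodies containing a centered ball of radius of order
$\sqrt m$.

\section{Conclusion}

We have shown that Gaussian conic chance constraints which satisfy the curvature bound
\eqref{curv} are convex above the explicit level $p_\kappa$. This level is the same for all
dimensions, all correlation structures and any number of inequalities. For separable
systems it lies in the range used in applications, and it remains available for random
fields, where the spherical-radial argument gives no threshold.

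Two questions remain open. The first is the exact threshold in Theorem~\ref{sep}. In
particular, we do not know whether the level $N(\sqrt{1+\alpha})$ of the independent case
is valid for all correlations. The second is the extension to other elliptical
distributions, which calls for substitutes for Propositions~\ref{erosion} and~\ref{trace}.

\end{document}
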